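# Optimal cell average decompositions of arbitrary degree for bound-preserving schemes on Cartesian meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time step of a high-order bound-preserving (BP) scheme of Zhang–Shu type is set by the face weights in a decomposition of the cell average. For polynomials of total degree $k$, the optimal decomposition is known analytically for $k\le7$ on rectangles and for $k\le3$ in higher dimensions. Cui, Ding, and Wu conjectured that on rectangles the optimum is always determined by the square of a polynomial. This paper constructs the optimal decomposition for every degree and every dimension when one coordinate direction dominates. On rectangles this proves the conjecture for all $k$ whenever the two directional CFL numbers differ by a factor of at least three, and the optimal time step solves an explicit scalar equation. The construction combines a Perron eigenvector, a reduction to Gauss–Lobatto lines, and a positivity criterion for interpolatory quadrature. Without the dominance assumption, we determine the optimal time step up to a factor $1+O(d/k)$, and also up to an absolute constant independent of $k$ and $d$. The exact conjecture remains open for nearly isotropic rectangles.

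## 1. Introduction

We consider high-order finite volume and discontinuous Galerkin schemes for conservation laws
$$\mathbf u_t+\nabla\cdot\mathbf f(\mathbf u)=\mathbf 0,\qquad \mathbf x\in\mathbb R^d,\quad d\ge2,$$
whose solutions take values in a convex set $G$. In each cell of a Cartesian mesh, the numerical solution belongs to the space $\mathbb P^k$ of polynomials of total degree at most $k$, with $k\ge2$.

Map the cell to $\Omega=[-1,1]^d$. Let $\langle p\rangle$ be the mean of $p$ over $\Omega$, let $\langle p\rangle_i^\pm$ be its mean over the face $x_i=\pm1$, and put $\langle p\rangle_i=\frac12(\langle p\rangle_i^-+\langle p\rangle_i^+)$. A *cell average decomposition* (CAD) is an identity
$$\langle p\rangle=\sum_{i=1}^d\big(\omega_i^-\langle p\rangle_i^-+\omega_i^+\langle p\rangle_i^+\big)+\sum_s\omega_s\,p(\mathbf x_s)\qquad\forall p\in\mathbb P^k,\tag{1}$$
with nonnegative weights and finitely many nodes $\mathbf x_s\in\Omega$.

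Let $\alpha_i$ bound the wave speed in direction $i$, and set $\lambda_i=\alpha_i/\Delta x_i$. In the framework of Zhang and Shu [9, 10], a CAD yields a BP scheme under the condition $\Delta t\le\min_{i,\pm}\omega_i^\pm/\lambda_i$. The *optimal CAD problem* is to maximize this bound. Throughout, we use the conventions
$$\lambda_1\ge\dots\ge\lambda_d>0,\qquad |\lambda|=\sum_i\lambda_i,\qquad n=\lfloor k/2\rfloor,\qquad S_r=\tfrac12(r+1)(r+2).$$
The classical Gauss–Lobatto CAD [9] gives $\Delta t\le1/(2S_n|\lambda|)$. By duality, the optimal bound is $1/(2\Lambda)$, where
$$\Lambda=\max_{\substack{0\ne p\in\mathbb P^k\\ p\ge0\text{ on }\Omega}}\frac{\sum_i\lambda_i\langle p\rangle_i}{\langle p\rangle}\ \ge\ \Lambda^\square:=\max_{0\ne q\in\mathbb P^n}\frac{\sum_i\lambda_i\langle q^2\rangle_i}{\langle q^2\rangle}.\tag{2}$$
The number $\Lambda^\square$ is the largest eigenvalue of an explicit symmetric matrix. The number $\Lambda$ is harder to find, because a nonnegative polynomial in several variables need not be a sum of squares.

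Johnson and Rossmanith [5] studied this extremal problem for the boundary average of a cell. They obtained bounds for regular polytopes by averaging over dilated copies of the boundary. Cui, Ding, and Wu [1] showed that the classical CAD is not optimal, and solved the problem for $k=2,3$ in several dimensions. In [2] they solved it for tensor-product spaces on rectangles. For $\mathbb P^k$ on rectangles, they gave analytic solutions for $k\le7$ and a numerical algorithm for $k\ge8$. They also conjectured that
$$\Lambda=\Lambda^\square\qquad\text{for } d=2 \text{ and all } k,\ \lambda.\tag{3}$$
Their parameter for the shape of the cell is $\theta=(\lambda_1-\lambda_2)/(\lambda_1+\lambda_2)$. Triangular cells are treated in [4]. We know of no earlier exact solution for $\mathbb P^k$ on boxes that covers all degrees, apart from the one-dimensional case.

The contributions of this paper are as follows.

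- We construct an optimal CAD for **every $k$ and every $d$**, provided
$$\lambda_2\le\tfrac13\lambda_1\quad(d=2),\qquad\qquad \lambda_2+\dots+\lambda_d\le\tfrac14\lambda_1\quad(d\ge3).\tag{H}$$
In this range $\Lambda=\Lambda^\square$. For $d=2$, this proves (3) in all degrees for $|\theta|\ge\frac12$, which is half of the parameter interval.
- For arbitrary $\lambda$, we show that $\Lambda/\Lambda^\square\le1+(d-1)/(n+3)$. The upper bound uses the dilation argument of [5].
- We prove that $\Lambda$ is comparable to $|\lambda|+k^2\lambda_1$, with absolute constants. Thus the factor $k^2$ is paid only in the fastest direction, whatever the dimension.

We do not prove (3) for $|\theta|<\frac12$. In that range it remains open for $k\ge8$.

## 2. The optimal decomposition

This section states the results and gives the construction. The proofs of the two theorems are in Sections 3 and 4.

### 2.1. Outline and main results

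We first recall the duality behind (2); compare [2, 5].

**Proposition 2.1.** *The maximum of $\min_{i,\pm}\omega_i^\pm/\lambda_i$ over all CADs is $1/(2\Lambda)$.*

*Proof.* If $\omega_i^\pm\ge\sigma\lambda_i$, then (1) gives $2\sigma\sum_i\lambda_i\langle p\rangle_i\le\langle p\rangle$ for $p\ge0$. Hence $\sigma\le1/(2\Lambda)$.

Conversely, the functional $p\mapsto\langle p\rangle-\Lambda^{-1}\sum_i\lambda_i\langle p\rangle_i$ is nonnegative on nonnegative polynomials. The point evaluations on $\Omega$ form a compact subset of the hyperplane $\{\ell:\ell(1)=1\}$, so they generate a closed convex cone. By the separation theorem, our functional lies in this cone. ∎

Write $F_r(a)=aS_r/(1-aS_r)$ for $r\ge0$, and $F_{-2}=0$.

**Theorem 2.2.** *Assume (H). Then $\Lambda=\Lambda^\square$ for every $k\ge2$ and $d\ge2$. There is an optimal CAD with $\omega_i^\pm=\lambda_i/(2\Lambda)$ and $n(n+2)^{d-1}$ internal nodes, all with positive weights. It is given by (7) below.*

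*For $d=2$, the number $t=1/\Lambda$ is the unique root in $(0,1/(S_n\lambda_1))$ of*
$$\sum_{\substack{0\le j\le n\\ j\text{ even}}}F_{n-j}(t\lambda_1)\,\big[F_j(t\lambda_2)-F_{j-2}(t\lambda_2)\big]=1.\tag{4}$$

**Theorem 2.3.** *For all $k\ge2$, $d\ge2$, and $\lambda$,*
$$S_n\lambda_1+\sum_{i\ge2}\lambda_i\ \le\ \Lambda^\square\ \le\ \Lambda\ \le\ S_n\lambda_1+\big(\lfloor n/2\rfloor+1\big)\sum_{i\ge2}\lambda_i.\tag{5}$$
*Moreover, there is an absolute constant $C$ such that*
$$\sqrt\Lambda\le\sqrt{|\lambda|}+Ck\sqrt{\lambda_1}.\tag{6}$$

Since $\lfloor n/2\rfloor/S_n\le1/(n+3)$ and $S_n-1\ge k^2/8$, it follows that
$$\frac{\Lambda}{\Lambda^\square}\le1+\frac{d-1}{n+3},\qquad |\lambda|+\frac{k^2}{8}\lambda_1\le\Lambda\le2|\lambda|+2C^2k^2\lambda_1 .$$

**Remark 2.4 (BP time step).** The standard argument [9, 10] converts these results into a CFL condition. Suppose that $\mathbf u\pm\mathbf f_i(\mathbf u)/\alpha_i\in G$ for $\mathbf u\in G$. Use the Lax–Friedrichs flux and a positive face quadrature exact for $\mathbb P^k$. Assume that the solution lies in $G$ at the face nodes and at the nodes of an optimal CAD. A forward Euler step then has the form
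$$\bar{\mathbf u}^{\,\rm new}=\langle\mathbf u\rangle-2\Delta t\sum_i\lambda_i\langle\mathbf u\rangle_i+2\Delta t\sum_i\lambda_i\mathbf v_i,\qquad \mathbf v_i\in G.$$
By (1), this is a convex combination of states in $G$ whenever $2\Delta t\,\Lambda\le1$.

The condition is sharp for linear transport with velocity components bounded by $\alpha_i$. Let the outward normal velocity equal $\alpha_i$ on both faces $x_i=\pm1$ of one cell. The new average there is $\langle p\rangle-2\Delta t\sum_i\lambda_i\langle p\rangle_i$, and this is negative for some $p\ge0$ if $2\Delta t\,\Lambda>1$.

### 2.2. The critical polynomial

Assume (H). Write points as $(x,y)$, with $x=x_1$ and $y=(y_2,\dots,y_d)=(x_2,\dots,x_d)$. Put $n'=2\lfloor n/2\rfloor$. In the rest of Section 2 and in Section 3, the index $j$ runs over $0,2,\dots,n'$.

For functions of one variable, let
$$\mu(f)=\tfrac12\int_{-1}^1f,\qquad \beta(f)=\tfrac12\big(f(-1)+f(1)\big),\qquad \ell_s=\mu-s\beta .$$
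With $P_i$ the Legendre polynomials, define
$$K_r=P_{r+1}'=\sum_{i\le r,\ i\equiv r\ (2)}(2i+1)P_i,\qquad \widehat K_r=K_r/S_r,$$
and let $K_r=0$ for $r<0$. Then $|K_r|\le K_r(1)=S_r$ on $[-1,1]$. Also $\mu(K_rf)=f(1)$ if $f$ has degree at most $r$ and the parity of $r$.

For $0<t<1/(S_n\lambda_1)$, set
$$a=t\lambda_1,\qquad b_i=t\lambda_i,\qquad b=\sum_{i\ge2}b_i,\qquad \tau=bS_n .$$
Thus $aS_n<1$. By (H), $\tau<\frac13$, and $\tau<\frac14$ if $d\ge3$.

Let $M$ be the mean over $y\in[-1,1]^{d-1}$, and let $M_i$ be the mean over the two faces $y_i=\pm1$. Put $T=\sum_{i\ge2}b_iM_i$ and $B=M-T$. We seek a positive cubature rule for the functional
$$L:=\langle\cdot\rangle-t\sum_i\lambda_i\langle\cdot\rangle_i=\mu\otimes B-a\,\beta\otimes M=\ell_a\otimes B-a\,\beta\otimes T .$$

Let $E_j$ be the space of polynomials in $y$ that have degree at most $j$ and are even in each variable, and let $E=E_{n'}$. Expand $h\in E$ in the tensor Legendre basis, $h=\sum_\kappa h_\kappa P_\kappa$. Put $\|h\|=\sum_\kappa|h_\kappa|$, so that $|h(y)|\le\|h\|$ on the cube. Let $E^+$ be the cone of polynomials with all $h_\kappa\ge0$. The norm is additive on $E^+$.

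Define $T_j:E\to E_j$ by requiring $M(f\,T_jh)=T(fh)$ for all $f\in E_j$. Testing against the Legendre basis gives
$$T_jP_\kappa(y)=\sum_{i\ge2}b_i\,P_{\kappa^i}(y^i)\,K_{j-|\kappa^i|}(y_i),$$
where $\kappa^i$ and $y^i$ omit the coordinate with index $i$. The matrix of $T_j$ is therefore nonnegative and entrywise nondecreasing in $j$, and $\|T_j\|\le bS_j\le\tau$. Consequently
$$R_j=\sum_{m\ge1}T_j^m,\qquad V_j=R_j-R_{j-2}\qquad(R_{-2}=0)$$
are nonnegative matrices with range in $E_j$. They satisfy $R_j=T_j(I+R_j)$ and $\|R_j\|\le bS_j/(1-bS_j)$.

Consider the nonnegative matrix
$$\mathcal A(t)=\sum_jF_{n-j}(a)V_j .$$
It is continuous in $t$ and tends to zero as $t\to0$. Its diagonal entry for the constant polynomial is at least $bF_n(a)$, which tends to infinity as $aS_n\to1$. We may therefore **fix $t$ so that $\mathcal A(t)$ has spectral radius one**. The Perron–Frobenius theorem gives $g\in E^+$ with $\|g\|=1$ and $\mathcal Ag=g$. Define
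$$c_j=F_{n-j}(a)V_jg\in E^+,\qquad \pi_j=\|c_j\|,\qquad q(x,y)=\sum_jc_j(y)\widehat K_{n-j}(x).$$
Then $q\in\mathbb P^n$, $q(1,y)=g(y)$, and $\sum_j\pi_j=1$. The polynomial $c_0$ is the constant $\pi_0$.

### 2.3. Nodes and weights

The $(n+2)$-point Gauss–Lobatto rule for $\mu$ is exact up to degree $2n+1$. Its interior nodes are the zeros of $K_n$, and each endpoint has weight $1/(2S_n)$. Let $Y$ be the tensor grid of these nodes in $y$, with tensor weights $W(y)$. For $y\in Y$, put
$$\tau(y)=S_n\sum_{i\ge2:\ |y_i|=1}b_i\le\tau,\qquad s(y)=\frac a{1-\tau(y)} .$$

We will prove that $q(\cdot,y)$ has $n$ simple zeros $x_l(y)\in(-1,1)$ for each $y\in Y$. Let $\gamma_l(y)$ be the weights of the interpolatory rule for $\ell_{s(y)}$ at these zeros. The optimal CAD is
$$\langle p\rangle=t\sum_i\lambda_i\langle p\rangle_i+\sum_{y\in Y}W(y)\big(1-\tau(y)\big)\sum_{l=1}^n\gamma_l(y)\,p\big(x_l(y),y\big).\tag{7}$$

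The one-dimensional rules are only required to be exact up to degree $n-1$. Exactness of (7) up to degree $2n+1$ will follow from an orthogonality property of $q$. The main difficulty is to show that the nodes are real and the weights positive, uniformly in $n$.

## 3. Rigorous analysis of the decomposition

### 3.1. A positivity criterion

The following lemma is in the spirit of Peherstorfer's criteria for positive quadrature [7]. We need a version for $\ell_s$ that allows lower-order terms of every degree and has an explicit constant.

**Lemma 3.1.** *Let $Q=\sum_jc_j\widehat K_{n-j}$, where the $c_j$ are real numbers and $c_0>0$. For $s\in\mathbb R$, put $D=\sum_jc_j(S_{n-j}^{-1}-s)$. Suppose that*
$$\sum_{j\ge2}\frac{|c_j|}{S_{n-j}}+|D|<\frac{c_0}{S_n}.\tag{8}$$
*Then $Q$ has $n$ simple zeros in $(-1,1)$, and the interpolatory rule for $\ell_s$ at these zeros has positive weights.*

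*Proof.* **Step 1: the Cauchy transform.** For $z\notin[-1,1]$, let
$$H(z)=\ell_s\Big(\frac{Q(\cdot)}{z-\cdot}\Big)=Q(z)\,\ell_s\Big(\frac1{z-\cdot}\Big)-\rho(z),\qquad \rho(z)=\ell_s\Big(\frac{Q(z)-Q(\cdot)}{z-\cdot}\Big).$$
Here $\rho$ is a real polynomial. The boundary values of $H$ from the lower half-plane satisfy $\operatorname{Im}H(x-i0)=\frac\pi2Q(x)$ on $(-1,1)$. At a zero of $Q$ they equal $-\rho(x)$.

Let $\mathcal Q_N(z)=\mu\big(P_N(\cdot)/(z-\cdot)\big)$ be the Legendre function of the second kind. Put $e(z)=z/(z^2-1)$ if $n$ is even and $e(z)=1/(z^2-1)$ if $n$ is odd. For $r\equiv n\pmod 2$, integration by parts and direct evaluation give
$$\mu\Big(\frac{K_r}{z-\cdot}\Big)=\mathcal Q_{r+1}'(z)+e(z),\qquad \beta\Big(\frac{K_r}{z-\cdot}\Big)=S_re(z).$$
Therefore
$$H=\sum_j\frac{c_j}{S_{n-j}}\mathcal Q'_{n-j+1}+De.\tag{9}$$

**Step 2: an integral formula.** Write $z=\frac12(w+w^{-1})$ with $|w|<1$. For $z>1$, Heine's integral [8, §15.33] states that
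$$\mathcal Q_N(z)=\int_0^\infty\big(z+\sqrt{z^2-1}\cosh u\big)^{-N-1}du=\int_0^w\frac{\zeta^N\,d\zeta}{\sqrt{1-2z\zeta+\zeta^2}} .$$
For $N\ge1$, it follows that
$$(1-z^2)\mathcal Q_N'(z)=N(N+1)\int_0^w\zeta^{N-1}\sqrt{1-2z\zeta+\zeta^2}\,d\zeta .$$
Indeed, both sides have derivative $-N(N+1)\mathcal Q_N$, and both tend to $1$ as $z\downarrow1$. Substituting $\zeta=vw$ gives
$$(1-z^2)\mathcal Q'_{r+1}(z)=w^{r+1}\Gamma_r(w),\tag{10}$$
where
$$\Gamma_r(w)=(r+1)(r+2)\int_0^1v^r(1-v)\sqrt{1+\tfrac v{1-v}(1-w^2)}\;dv .$$
By analytic continuation, (10) holds for $0<|w|<1$. The function $\Gamma_r$ is continuous on the closed disc, and $\Gamma_r(\pm1)=1$.

**Step 3: monotonicity in the degree.** Let $|w|=1$ and $\xi=1-w^2$, so that $\operatorname{Re}\xi\ge0$. By conjugation we may assume $\operatorname{Im}\xi\ge0$, and the case $\xi=0$ is trivial. For $u\ge0$, the derivative of $\sqrt{1+u\xi}$ has argument
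$$\arg\xi-\tfrac12\arg(1+u\xi)\in[0,\pi/2].$$
So the real and imaginary parts of $\sqrt{1+u\xi}$ are nondecreasing in $u$, starting from $1$ and $0$.

The probability densities $(r+1)(r+2)v^r(1-v)$ increase stochastically with $r$, since the ratio of consecutive densities increases with $v$. We conclude that
$$\operatorname{Re}\Gamma_r(w)\ge1,\qquad 1\le|\Gamma_r(w)|\le|\Gamma_n(w)|\qquad(r\le n,\ |w|=1).\tag{11}$$

**Step 4: winding.** The value $w=e^{i\varphi}$ with $0<\varphi<\pi$ corresponds to $z=\cos\varphi-i0$. Note that $|(1-z^2)e(z)|\le1$ there. By (8)–(11),
$$(1-z^2)H(z)=\frac{c_0}{S_n}e^{i(n+1)\varphi}\,\Gamma_n(e^{i\varphi})\,\big(1+\eta(\varphi)\big),$$
where $\eta$ is continuous on $[0,\pi]$, real at both endpoints, and satisfies $|\eta|<1$. The last two factors have positive real parts. Hence the continuous argument of this function runs from $0$ to $(n+1)\pi$.

For $l=1,\dots,n$, let $\varphi_l$ be the first point where the argument equals $l\pi$, and put $x_l=\cos\varphi_l$. Then $1>x_1>\dots>x_n>-1$, and $H(x_l-i0)$ is real with sign $(-1)^l$. By Step 1, $Q(x_l)=0$ and $\rho(x_l)$ has sign $(-1)^{l-1}$.

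These are all the zeros of $Q$, whose leading coefficient is positive. So $Q'(x_l)$ also has sign $(-1)^{l-1}$. The interpolatory weight at $x_l$ is $\rho(x_l)/Q'(x_l)$, which is positive. ∎

### 3.2. Properties of the critical polynomial

**Lemma 3.2.** *We have $L(qf)=0$ for all $f\in\mathbb P^n$.*

*Proof.* From $R_j=T_j(I+R_j)$ and the definition of $T_j$,
$$B(\phi\,R_jg)=T(\phi g)\qquad\forall\phi\in E_j.\tag{12}$$
By symmetry, it suffices to take $f=x^i\phi(y)$, where $i\equiv n\pmod2$ and $\phi\in E_l$ with $l$ even and $i+l\le n$.

If $j>l$, then (12) gives $B(\phi V_jg)=0$. If $j\le l$, then $i\le n-j$, and so
$$F_{n-j}(a)\,\ell_a(\widehat K_{n-j}x^i)=F_{n-j}(a)\big(S_{n-j}^{-1}-a\big)=a .$$
Summing over $j$ and using (12) again,
$$(\ell_a\otimes B)(qf)=a\,B(\phi R_lg)=a\,T(\phi g)=a\,(\beta\otimes T)(qf).\qquad∎$$

**Lemma 3.3.** *We have $\pi_0\ge25/32$.*

*Proof.* If $n=1$, then $\pi_0=1$. Let $n\ge2$. For $j\ge2$, the inequality $aS_n<1$ gives
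$$F_{n-j}(a)\le f_j:=\frac{S_{n-j}}{S_n-S_{n-j}} .$$
The numbers $f_j$ decrease with $j$; put $f_{n'+2}=0$. We have $\|V_jg\|=\|R_jg\|-\|R_{j-2}g\|$. Since $\tau<\frac13$, we also have $\|R_jg\|\le bS_j/(1-\tau)\le S_j/(2S_n)$. Summation by parts, together with $S_2=6$ and $S_j-S_{j-2}=2j+1$, yields
$$1-\pi_0\le\sum_{j\ge2}(f_j-f_{j+2})\frac{S_j}{2S_n}=\frac1{2S_n}\Big(6f_2+\sum_{j\ge4}(2j+1)f_j\Big).$$

Put $N=n+\frac32$ and $\delta=2/N$. Define $\psi(v)=(1-v)^2/(2-v)$ on $[0,1]$ and $\psi(v)=0$ for $v>1$. This function is convex and nonincreasing. We have
$$S_n-S_{n-j}=\tfrac12j(2N-j),\qquad S_{n-j}/S_n\le(1-j/N)^2,$$
so $f_j/S_n\le\delta\,\psi(j/N)/j$. Since $(2j+1)/j\le\frac94$ for $j\ge4$,
$$1-\pi_0\le\frac98\Big(\frac\delta3\psi(\delta)+\sum_{l\ge1}\delta\,\psi(l\delta)\Big).$$
By monotonicity, the first term in parentheses is at most $\int_0^{\delta/2}\psi$. By convexity, the sum is at most $\int_{\delta/2}^\infty\psi$. Therefore
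$$1-\pi_0\le\frac98\Big(\ln2-\frac12\Big)<\frac7{32}.\qquad∎$$

**Lemma 3.4.** *For every $y\in Y$, condition (8) holds with $c_j=c_j(y)$ and $s=s(y)$.*

*Proof.* Put $h=g+R_{n'}g\in E^+$, $X=\|h\|$, and $\tau'=bS_{n'}\le\tau$. Then $X\le1/(1-\tau')$, and the constant Legendre coefficient of $h$ is at least $\pi_0$.

The identity $F_r(a)/S_r=a(1+F_r(a))$ gives $\sum_jc_j/S_{n-j}=ah$. Taking norms in $E^+$ and using $aS_n<1$, we obtain
$$S_n\sum_{j\ge2}\frac{|c_j(y)|}{S_{n-j}}\le X-\pi_0.\tag{13}$$

Next, $D=ah(y)-s(y)g(y)$ and $h-g=T_{n'}h$. Hence
$$\frac{1-\tau(y)}a\,D=(T_{n'}h)(y)-\tau(y)h(y)=\sum_\kappa h_\kappa\sum_{i\ge2}b_iP_{\kappa^i}(y^i)\Big[K_{n'-|\kappa^i|}(y_i)-S_n\mathbf 1_{|y_i|=1}\Big].\tag{14}$$
Each bracket has modulus at most $S_n$.

If $\kappa^i=0$, the bracket has modulus at most $S_n-S_{n'}$. This is clear for $y_i=\pm1$. At an interior node we have $K_n(y_i)=0$, which settles the case of even $n$. For odd $n$, the identity $K_{n-1}(v)=vK_n(v)-(n+1)P_{n+1}(v)$ gives $|K_{n-1}(y_i)|\le n+1=S_n-S_{n-1}$.

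*Case $d=2$.* The index $\kappa^i$ is empty, so the sharper bound applies to every term of (14). Thus $S_n|D|\le(\tau-\tau')X/(1-\tau)$. By (13), the left side of (8), multiplied by $S_n$, is at most
$$\frac{1-\tau'}{1-\tau}X-\pi_0\le\frac1{1-\tau}-\pi_0<\frac32-\pi_0<\pi_0 .$$
The last step uses Lemma 3.3.

*Case $d\ge3$.* We apply the sharper bound to $\kappa=0$ only. This gives $S_n|D|\le(\tau X-\tau'\pi_0)/(1-\tau)$. By (13), condition (8) follows if
$$X<\pi_0(2-2\tau+\tau').$$
Since $0\le\tau'\le\tau<\frac14$, Lemma 3.3 yields
$$\pi_0(1-\tau')(2-2\tau+\tau')\ge\frac{25}{32}(1-\tau')\Big(\frac32+\tau'\Big)\ge\frac{25}{32}\cdot\frac{21}{16}>1 .$$
Together with $X\le1/(1-\tau')$, this proves the claim. ∎

### 3.3. Proof of Theorem 2.2

By Lemmas 3.1 and 3.4, the nodes in (7) are well defined and the weights are positive. Let $\nu(p)$ denote the second sum in (7). We must show that $L=\nu$ on $\mathbb P^{2n+1}$.

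On polynomials in $y$ of degree at most $2n+1$, the Gauss–Lobatto rule gives $M=\sum_YW(y)\delta_y$ and $T=\sum_YW(y)\tau(y)\delta_y$. Therefore
$$L(p)=\sum_{y\in Y}W(y)\big(1-\tau(y)\big)\,\ell_{s(y)}\big(p(\cdot,y)\big)\qquad\forall p\in\mathbb P^{2n+1}.\tag{15}$$

The polynomial $q$ has total degree $n$, and its coefficient of $x^n$ is a nonzero constant. Division in $x$ thus writes each $p\in\mathbb P^{2n}$ as
$$p=qf+r,\qquad f\in\mathbb P^n,\quad r\in\mathbb P^{2n},\quad \deg_xr<n .$$
Lemma 3.2 gives $L(p)=L(r)$. Formula (15) and the exactness of the interpolatory rules give $L(r)=\nu(r)$. Finally, $\nu(r)=\nu(p)$ because $q$ vanishes at every node. So $L=\nu$ on $\mathbb P^{2n}$.

Both functionals are invariant under $(x,y)\mapsto(-x,-y)$, so both vanish on homogeneous polynomials of degree $2n+1$. This proves (7), and hence $\Lambda\le1/t$. Since $L(q^2)=0$, we also have $\Lambda^\square\ge1/t$. Thus $\Lambda=\Lambda^\square=1/t$, and (7) is optimal by Proposition 2.1.

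If $d=2$, then $T_jh=b\,h(1)K_j$, so $R_jh=h(1)F_j(b)\widehat K_j$. The matrix $\mathcal A(t)$ has rank one, and its spectral radius is the left side of (4). That expression is strictly increasing in $t$, because
$$F_j(b)-F_{j-2}(b)=\frac{(2j+1)b}{(1-bS_j)(1-bS_{j-2})},\qquad S_{-2}:=0 .$$
So the root is unique. ∎

## 4. Estimates for arbitrary wave speeds

This section proves Theorem 2.3. The lower bound in (5) follows by taking $q=K_n(x_1)$ in (2).

### 4.1. The upper bound in (5)

We apply the dilation argument of [5] to the first $r$ coordinates, for each $1\le r\le d$. Given $p\in\mathbb P^k$ with $p\ge0$ on $\Omega$, put
$$h(\varrho)=\sum_{i\le r}\big\langle p(\varrho x_1,\dots,\varrho x_r,x_{r+1},\dots,x_d)\big\rangle_i .$$
This is an even polynomial of degree at most $2n$, and it is nonnegative on $[-1,1]$. A check on monomials shows that
$$\langle p\rangle=\tfrac12\int_{-1}^1h(\varrho)\,|\varrho|^{r-1}d\varrho.\tag{16}$$

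Let $\phi_j$ be the orthonormal polynomials for the weight $\frac12|\varrho|^{r-1}$. Integrating the derivative of $\frac12\varrho|\varrho|^{r-1}\phi_j^2$ gives $\phi_j(1)^2=2j+r$.

Put $K=\sum_{j\le n,\ j\equiv n\,(2)}\phi_j(1)\phi_j$. Its inner product with $f\in\mathbb P^{n+1}$ is $\frac12(f(1)+(-1)^nf(-1))$. Hence $K$ is orthogonal to $(1-\varrho^2)\mathbb P^{n-1}$, and its zeros are the interior nodes of the $(n+2)$-point Gauss–Lobatto rule for this weight. Applying the rule to $K^2$ shows that the two endpoint weights add up to $1/K(1)$.

The rule has positive weights, so (16) gives
$$\sum_{i\le r}\langle p\rangle_i=h(1)\le K(1)\langle p\rangle=\Big(S_n+(r-1)\big(\lfloor n/2\rfloor+1\big)\Big)\langle p\rangle .$$
Multiply by $\lambda_r-\lambda_{r+1}\ge0$, where $\lambda_{d+1}=0$, and sum over $r$. This proves (5). ∎

### 4.2. The dimension-free bound (6)

We use two known facts.

**(a)** Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. The polynomials $\sum_j\chi(j/J)(2j+1)P_j$ are bounded in $L^1(\mu)$, uniformly in $J$ [3, §2.6]. Their even parts $v_J$ therefore satisfy $\mu(|v_J|)\le C_0$.

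**(b)** Let $F$ be a polynomial of degree at most $m\ge1$ in independent uniform signs $\sigma_i$. Then $\|F\|_2\le e^m\|F\|_1$, and $\|\sum_i\lambda_i\sigma_i\|_{2m}\le\sqrt{2m}\,(\sum_i\lambda_i^2)^{1/2}$ [6, Theorems 9.21 and 9.22].

By interpolation between $L^1$ and $L^2$, fact (b) gives $\|F\|_{2m/(2m-1)}\le e\|F\|_1$. For $F\ge0$, Hölder's inequality then yields
$$\mathbb E\Big[F\sum_i\lambda_i\sigma_i\Big]\le e\sqrt{2m}\Big(\sum_i\lambda_i^2\Big)^{1/2}\mathbb EF.\tag{17}$$

Let $p\in\mathbb P^k$ be nonnegative on $\Omega$, with $\langle p\rangle=1$. After averaging over reflections, we may assume that $p$ is even in each variable.

**Step 1: parallel sections.** Write $p=\sum_\kappa p_\kappa P_\kappa$ in the tensor Legendre basis, and fix $\varrho\in[-1,1]$. The Legendre product formula
$$P_j(\varrho)P_j(x)=\frac1\pi\int_0^\pi P_j\Big(\varrho x+\sqrt{(1-\varrho^2)(1-x^2)}\cos\vartheta\Big)d\vartheta$$
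shows that $\tilde p=\sum_\kappa p_\kappa P_\kappa(\varrho,\dots,\varrho)P_\kappa$ is nonnegative on $\Omega$. Moreover, $\langle\tilde p\rangle=1$, and $\langle\tilde p\rangle_i$ is the mean of $p$ over the section $x_i=\varrho$. Apply (2) to $\tilde p$ and integrate in $\varrho$. For every bounded function $\phi\ge0$, we obtain
$$\sum_i\lambda_i\langle\phi(x_i)\,p\rangle\le\Lambda\,\mu(\phi).\tag{18}$$

**Step 2: dyadic splitting.** Let $J$ run over $1,2,4,\dots,J_*$, where $J_*$ is the power of two with $k\le J_*<2k$. Put $g_J=v_J-v_{J/2}$. Since $v_{1/2}=1$ and $\mu(v_{J_*}f)=\beta(f)$ for $\deg f\le k$,
$$\sum_i\lambda_i\langle p\rangle_i=|\lambda|+\sum_J\sum_i\lambda_i\langle g_J(x_i)\,p\rangle.\tag{19}$$
We have $|g_J|\le4J^2$ and $\mu(|g_J|)\le2C_0$. Also, $g_J$ is orthogonal to all polynomials of degree at most $J/2$.

**Step 3: reduction to random signs.** Fix $J$ with $g_J\ne0$. Take independent pairs $(x_i,\sigma_i)$, where $x_i$ is uniform on $[-1,1]$. Given $x_i$, let $\sigma_i=\operatorname{sign}g_J(x_i)$ with probability $|g_J(x_i)|/(4J^2)$, and let $\sigma_i=0$ otherwise.

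Condition on the set $I=\{i:\sigma_i\ne0\}$. Because $\mu(g_J)=0$, the signs on $I$ are independent and uniform. The laws of $x_i$ given $\sigma_i=1$ and given $\sigma_i=-1$ have the same moments up to order $J/2$. Hence a monomial in $p$ contributes a dependence on $\sigma_i$ only if its exponent in $x_i$ exceeds $J/2$. It follows that $\mathbb E[p\mid\sigma]$ is a nonnegative polynomial in the signs on $I$, of degree at most $m=\lceil2k/J\rceil\le4k/J$.

Apply (17) conditionally on $I$, then the Cauchy–Schwarz inequality, and then (18):
$$\begin{aligned}\sum_i\lambda_i\langle g_J(x_i)p\rangle&=4J^2\,\mathbb E\Big[p\sum_i\lambda_i\sigma_i\Big]\le4J^2e\sqrt{2m}\ \mathbb E\Big[p\Big(\sum_i\lambda_i^2|\sigma_i|\Big)^{1/2}\Big]\\&\le4J^2e\sqrt{2m}\Big(\frac{\lambda_1}{4J^2}\sum_i\lambda_i\langle|g_J(x_i)|\,p\rangle\Big)^{1/2}\le8e\sqrt{C_0\,kJ\,\lambda_1\Lambda}.\end{aligned}$$

Sum over the dyadic values $J<2k$ in (19), and maximize over $p$. This gives $\Lambda\le|\lambda|+Ck\sqrt{\lambda_1\Lambda}$ with an absolute constant $C$, which implies (6). ∎

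## 5. Examples

The following values are evaluated directly from (4) and (5).

**Example 5.1 (a dominant direction).** Let $d=2$, $k\in\{8,9\}$, and $\lambda=(3,1)$. Equation (4) gives $\Lambda\approx46.11$, while (5) gives $46\le\Lambda\le48$. The classical CAD has the constant $S_4|\lambda|=60$. The optimal time step is therefore about 30% larger than the classical one.

**Example 5.2 (equal speeds in two dimensions).** The construction of $q$ and Lemma 3.2 only require $\tau<1$. Hence, for $d=2$, the root of (4) satisfies $1/t\le\Lambda^\square$ even when (H) fails. For $\lambda=(1,1)$ and $k=4,6,8$, the roots are
$$t=2-\tfrac{\sqrt{14}}2,\qquad t=1-\tfrac{\sqrt{30}}6,\qquad t\approx0.05767 .$$
These agree with the optimal weights reported in [2], the last of which was found numerically there. This supports (3) outside (H), but it does not prove it.

**Example 5.3 (equal speeds in three dimensions).** For $\lambda=(1,1,1)$ and $k\in\{8,9\}$, (5) gives $17\le\Lambda\le21$, compared with the classical constant $45$. For fixed $d$ and equal speeds, the ratio of the optimal time step to the classical one tends to $d$ as $k\to\infty$.

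## 6. Conclusions

We have solved the optimal CAD problem for total-degree polynomials, in every degree and dimension, under the dominance condition (H). The extremal polynomial can be taken to be a square, and the nodes are its zeros on Gauss–Lobatto lines. On rectangles, the optimal time step is given by (4), which proves the conjecture of [2] for $|\theta|\ge\frac12$.

For general wave speeds, the optimal time step has been determined asymptotically in the degree, and up to an absolute constant in all degrees and dimensions. The remaining exact question is whether $\Lambda=\Lambda^\square$ when no direction dominates.
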